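\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vt}{\mathbf{v}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Volumes of random 3-manifolds of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Rivin's conjecture, for the Humphries generators, that the growth rates of the volume and of the homological torsion of random mapping tori converge as the genus tends to infinity. For the volume we obtain a law of large numbers which is uniform in the genus.
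\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $f$ of the closed oriented surface $\Sigma=\Sigma_g$ determines a \emph{mapping torus} $T_f$ and a \emph{Heegaard splitting} $M_f$. Dunfield and Thurston \cite{DT} proposed to study typical 3-manifolds by letting $f$ perform a random walk on the mapping class group. Their model has two parameters, the genus $g$ and the number of steps $m$.

To compare different genera one needs a generating set for each of them. We use the $2g+1$ \emph{Humphries generators}. These are the Dehn twists about a chain of curves $a_1,\dots,a_{2g}$ and about one more curve $a_0$, which meets only $a_4$ \cite{FM}. Let $\omega_m$ be a uniformly random word of length $m$ in these twists and their inverses.

For fixed $g$ the picture is well understood. Maher \cite{Ma,Ma10} showed that $T_{\omega_m}$ and $M_{\omega_m}$ are typically hyperbolic. Viaggi \cite{Vi} proved a law of large numbers: almost surely
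\[
\lim_{m\to\infty}\frac{\vol(T_{\omega_m})}{m}=\lim_{m\to\infty}\frac{\vol(M_{\omega_m})}{m}=v(g)>0 .
\]
Likewise $\frac1m\log|{\rm Tors}\,H_1(T_{\omega_m};\mb Z)|$ converges in probability to a constant $\tau(g)$, see \cite{Riv}.

On the basis of experiments, Rivin \cite[Section 1]{Riv} conjectured that both growth rates have finite limits as the genus becomes large. Our main result confirms this.

\begin{mainthm}\label{main}
There are finite constants $v>0$ and $\tau\ge0$ such that
\[
\lim_{g\to\infty}v(g)=v,\qquad \lim_{g\to\infty}\tau(g)=\tau .
\]
\end{mainthm}

For the volume of mapping tori there is no need to take the two limits one after the other.

\begin{mainthm}\label{tori}
For all $c,\ep>0$ there exists $g_0$ such that, whenever $g\ge g_0$ and $m\ge cg^2$, with probability at least $1-\ep$ the manifold $T_{\omega_m}$ is hyperbolic and
\[
\left|\frac{\vol(T_{\omega_m})}{m}-v\right|\le\ep .
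\]
\end{mainthm}

For quasi-fuchsian manifolds the range is larger still. Let $\mc{CC}(X,Y)$ be the convex core of the quasi-fuchsian manifold with conformal boundary $X\sqcup Y$, and let $o_g$ be the hyperbolic surface fixed in Section \ref{words}.

\begin{mainthm}\label{qf}
If $g\to\infty$ and $m/g\to\infty$, then
\[
\E\left|\frac{\vol(\mc{CC}(o_g,\omega_mo_g))}{m}-v\right|\longrightarrow0 .
\]
\end{mainthm}

Upper bounds for the volume with explicit dependence on the genus are due to Kojima--McShane \cite{KoMc} and Brock--Bromberg \cite{BB}. The lower bounds of Brock \cite{Br03,Br} and the model manifolds used in \cite{Vi} come with constants that depend on $g$. Moreover, the hyperbolicity of the curve graph is of little help in the range of Theorem \ref{tori}. If $m\le g^2$, then typically $a_1$ and its image are both disjoint from $a_{2g}$, so $\omega_m$ has translation length at most $2$. The manifold is a two-dimensional random medium, with one direction along the chain and one along the word.

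We now sketch the argument. We measure a word $w$ by an $\ell^1$ filling norm $\|w\|$, whose stable version was introduced by Bertolotti and Frigerio \cite{BF}. It is subadditive in both directions of the medium, and this produces a candidate for $v$. The difficulty is that a long word may cancel against the next piece of the walk. We exclude this by finding a \emph{shield}: a family of curves, twisted by the word, that fills $\Sigma$ and lies in a short subword. There are three ingredients.

The first is a gluing inequality (Proposition \ref{gluing}): once shields are drilled out, the volume is additive, with an explicit error. It is in the spirit of Agol--Storm--Thurston \cite{AST}, and its proof combines Gromov's extension of bounded cocycles \cite{Gr,BBFIPP} with Thurston's smearing \cite{Th}. The second is the theorem of Hodgson and Kerckhoff \cite{HK}, which allows us to fill the curves back at almost no cost, provided that there are few of them. The third says that few curves suffice (Proposition \ref{shields}): a random word of length $\eta g^2$ contains a shield whose size does not depend on $g$. The use of long runs of one twist to produce short curves goes back to \cite{Riv,ST}.

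We do not prove the analogue of Theorem \ref{tori} for Heegaard splittings. For them we only obtain Theorem \ref{main}.

\subsection*{Outline}
Section \ref{norms} introduces the filling norm and compares it with the volume of convex cores. Section \ref{drilling} contains the gluing inequality. In Section \ref{walks} we show that random words contain shields. The statements about volume are proved in Section \ref{lln}, and the one about torsion in Section \ref{torsion}. Section \ref{questions} lists some open problems.

\section{Filling norms and quasi-fuchsian manifolds}\label{norms}

\subsection{Surfaces and words}\label{words}
A \emph{curve} is an essential simple closed curve up to isotopy. Two curves \emph{cross} if their intersection number is positive, and are \emph{disjoint} otherwise. The indices $0,\dots,2g$ are called \emph{sites}, and we put $n=2g+1$. Two sites are \emph{neighbours} if their curves cross. This makes the set of sites a tree. The chain $a_1,\dots,a_{2g}$ fills $\Sigma$.

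\medskip\noindent
\textbf{Standing assumption.} The surface $\Sigma$ is a row of $g$ \emph{pieces}: one-holed tori at the two ends and two-holed tori in between. The curve $a_{2j}$ lies in the $j$-th piece, and $a_{2j+1}$ lies in the union of the $j$-th piece and the next. Each kind of piece has a fixed hyperbolic metric and a fixed triangulation. They define $o_g$ and a fundamental cycle $z$. The twist $\sigma_x$ about $a_x$ is a fixed diffeomorphism supported in a thin annulus, and away from the ends $\sigma_{x+2}$ is the translate of $\sigma_x$. Thus words are diffeomorphisms, and letters at sites that are not neighbours commute.

\medskip\noindent
\textbf{Notation.} The letters $C,c$ denote positive universal constants, which may change from line to line. The volume of the regular ideal tetrahedron is $\vt$.

\subsection{Extension of cocycles}
For an aspherical space $Y$, let $C_k(Y)$ be the real vector space of alternating chains on $(k+1)$-tuples of points of $\tilde Y$, modulo $\pi_1(Y)$, with the $\ell^1$-norm $|\cdot|$. This complex computes $H_*(Y;\mb R)$. Moving the vertices of a 2-cycle $Z$ equivariantly changes it by the boundary of a chain of norm at most $3|Z|$.

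A \emph{unit cocycle} on $Y$ is a $\pi_1(Y)$-invariant alternating function $b:\tilde Y^4\to[-1,1]$ with $\delta b=0$. Given $H<\pi_1(Y)$, we call $b$ \emph{$H$-exact} if $b=\delta\eta$ for some $H$-invariant alternating $\eta:\tilde Y^3\to[-1,1]$. This always holds if $H$ is amenable: take for $\eta$ an invariant mean of $b(y,\cdot,\cdot,\cdot)$ over an orbit of $H$.

The next construction is due to Gromov \cite{Gr}, see \cite{BBFIPP}. We recall it in order to keep track of primitives.

\begin{lem}\label{extension}
Let $Z$ be a graph of aspherical spaces whose edge spaces are $\pi_1$-injective circles, and let $Y$ be a vertex space. Every unit cocycle $b$ on $Y$ extends to a unit cocycle $Eb$ on $Z$ with the following property. Let $H<\pi_1(Z)$. Suppose that, on each lift $\tilde Y_p$ of $Y$, the copy $b_p$ of $b$ is $(H\cap{\rm Stab}\,\tilde Y_p)$-exact. Then $Eb$ is $H$-exact.
\end{lem}

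\begin{proof}
Each lift corresponds to a vertex $p$ of the Bass--Serre tree. Let $\hat Y_p$ be $\tilde Y_p$ together with one new point for each edge at $p$. Choose equivariantly an invariant mean on the line in $\tilde Y_p$ that corresponds to each edge. Extend a bounded alternating function $\phi$ from $\tilde Y_p$ to $\hat Y_p$ by averaging in the new variables, from the last to the first, and then antisymmetrizing. The map $\phi\mapsto\hat\phi$ is equivariant, commutes with $\delta$ and does not increase the norm.

Let $r_p:\tilde Z\to\hat Y_p$ be the identity on $\tilde Y_p$, and let it send every other point to the edge that leads to it. Three points have distinct images for at most one $p$, their median. Hence $Eb=\sum_pr_p^*\hat b_p$ is a unit cocycle extending $b$. If the primitives $\eta_p$ are chosen $H$-equivariantly, then $\sum_pr_p^*\hat\eta_p$ is the required primitive.
\end{proof}

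\subsection{The filling norm}

\begin{dfn}[Filling Norm]
For a word $w$ we set
\[
\|w\|=\inf\{|c|\;:\;c\in C_3(\Sigma),\ \partial c=wz-z\}.
\]
\end{dfn}

Clearly $\|ww'\|\le\|w\|+\|w'\|$ and $\|w^{-1}\|=\|w\|$. Also $\|\sigma_x\|\le C$, as there are finitely many local models. Since $H_3(\Sigma)=0$, the Hahn--Banach theorem gives a unit cocycle $\beta$ that \emph{calibrates} $w$, that is, $\beta(c)=\|w\|$ for every filling $c$ of $wz-z$.

Suppose that $w$ is supported in a proper connected union $Y$ of pieces. Then $\|w\|$ can be computed in $Y$. Indeed, a filling in $Y$ is a filling in $\Sigma$, and a calibrating cocycle on $Y$ extends to $\Sigma$ by Lemma \ref{extension}. So the norm of a word on the sites $6,\dots,2g-2$ does not change if we increase $g$ or shift the word by an even number of sites within this range.

\subsection{Smearing}
We need a version of Thurston's smearing \cite{Th} with a boundary term that does not depend on the size of the simplices. Compare Frigerio--Pagliantini \cite{FP} for geodesic boundary. Let $\vt_R$ be the volume of the regular tetrahedron of edge length $R$.

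\begin{lem}\label{smear}
Let $\Omega$ be a compact connected submanifold of codimension $0$ in a complete oriented hyperbolic 3-manifold. Suppose that its boundary components $Q_i$ are $\pi_1$-injective $\mc C^1$ surfaces of positive genus. Put $\Gamma=\pi_1(\Omega)$ and $\Gamma_i=\pi_1(Q_i)$. For every $R$ there are a chain $c\in C_3(\mb H^3/\Gamma)$ and cycles $Z_i\in C_2(\mb H^3/\Gamma_i)$ homologous to $Q_i$ such that
\[
\partial c=\sum_i Z_i,\qquad |c|\le\frac{\vol(\Omega)}{\vt_R},\qquad |Z_i|\le\frac{C\area(Q_i)}{\vt_R}.
\]
Each triangle of $Z_i$ has its vertices within $R+3$ of a single point of $\tilde Q_i$.
\end{lem}

\begin{proof}
Let $\Delta$ be a regular tetrahedron of edge length $R$ and centre $p$, with faces $\Delta_j$ and face reflections $r_j$. Its inradius is less than $1$, so $d(p,r_jp)\le2$. Normalize the Haar measure on $G={\rm Isom}(\mb H^3)$ so that it projects to the volume. Let $\lambda$ be a $\Gamma$-equivariant Borel map from $\mb H^3$ to a locally finite subset that moves points by at most $1$, and apply it to vertices. Define
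\[
c=\frac1{\vt_R}\int_{\Gamma\backslash G}{\rm sgn}(\gamma)\,1_{\tilde\Omega}(\gamma p)\,[\lambda\gamma\Delta]\,d\gamma .
\]
This is a finite chain of norm at most $\vol(\Omega)/\vt_R$. The substitution $\gamma\mapsto\gamma r_j$ gives
\[
\partial c=\frac1{2\vt_R}\sum_j(-1)^j\int_{\Gamma\backslash G}{\rm sgn}(\gamma)\big(1_{\tilde\Omega}(\gamma p)-1_{\tilde\Omega}(\gamma r_jp)\big)[\lambda\gamma\Delta_j]\,d\gamma .
\]
For each boundary plane $P$ of $\tilde\Omega$, let $H_P$ be the side of $P$ that contains $\tilde\Omega$. Then $1_{\tilde\Omega}-1=\sum_P(1_{H_P}-1)$. Hence $\partial c=\sum Z_i$, where $Z_i=\partial c_i$ and $c_i$ is the locally finite chain defined like $c$, with $\Gamma_i$ and $H_{\tilde Q_i}$ in place of $\Gamma$ and $\tilde\Omega$.

Only those $\gamma$ for which a segment $[\gamma p,\gamma r_jp]$ meets $\tilde Q_i$ contribute to $Z_i$. This gives the last assertion, and Crofton's formula gives the bound on $|Z_i|$. Finally, $Q_i$ cuts $\mb H^3/\Gamma_i$ into two unbounded parts. Far from $Q_i$, the straightened chain $c_i$ has multiplicity $1$ in one of them and $0$ in the other. So $Z_i$ is homologous to $Q_i$.
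\end{proof}

\subsection{Volumes of convex cores}

\begin{pro}\label{core}
For every $\ep>0$ there exists $C_\ep$ such that, for all $g$ and $w$,
\[
\big|\vol(\mc{CC}(o_g,wo_g))-\vt\|w\|\big|\le\ep\|w\|+C_\ep g .
\]
\end{pro}

\begin{proof}
Let $N_r$ be the $r$-neighbourhood of the convex core, $r\ge1$. By Sullivan and Epstein--Marden \cite{EM}, the components of $\partial N_r$ are bilipschitz to $o_g$ and $wo_g$, in the correct homotopy class and with a constant that depends only on $r$. So $\area(\partial N_r)$ and $\vol(N_r)-\vol(\mc{CC})$ are at most $C_rg$.

Let $z_-,z_+$ be the images of $z,wz$ in $\partial N_1$. The filling norm of $z_+-z_-$ differs from $\|w\|$ by at most $Cg$. The triangles of $z_\pm$ are uniformly Lipschitz, so straightening them sweeps out volume at most $Cg$. Evaluating the volume form on a straight filling, we get $\vol(N_1)\le\vt\|w\|+Cg$.

Conversely, apply Lemma \ref{smear} to $N_{R+5}$. Project the two cycles to $\partial N_1$ by the nearest point retraction, and move their vertices to nearby vertices of the triangulations. The resulting cycles have norm at most $C_Rg$. Their triangles have combinatorial diameter at most $C_R$, because they were contained in balls that miss $N_1$. Such triangles have finitely many combinatorial types, so the usual chain homotopy to a simplicial chain costs at most $C_R$ per triangle. The only simplicial cycles in the given classes are $z_+$ and $-z_-$. Hence $\|w\|\le\vol(\mc{CC})/\vt_R+C_Rg$. Now take $R$ large.
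\end{proof}

\section{Drilling and Volume}\label{drilling}

\subsection{Level links and shields}
Consider a cyclic word
\[
w=\sigma_{x_1}^{k_1}u_1\cdots\sigma_{x_q}^{k_q}u_q .
\]
It defines a \emph{level link} $L\subset T_w$, whose $j$-th component $\alpha_j$ is a copy of $a_{x_j}$ in the fiber where $\sigma_{x_j}^{k_j}$ is applied. The manifold $X=T_w-L$ does not depend on the exponents. We recover $T_w$ by filling along the slopes $\mathfrak m_j+k_j\mathfrak l_j$, where $\mathfrak l_j$ is the slope of the fiber and $\mathfrak m_j$ is a fixed dual slope.

\begin{dfn}[Shield]
A family of consecutive components of $L$ is a \emph{shield} if its curves, transported to one fiber, fill $\Sigma$. Equivalently, no vertical annulus in $X$ passes through the whole family. Two distinct components are \emph{parallel} if they cobound a vertical annulus that crosses no other component.
\end{dfn}

A twist fixes the curves that are disjoint from its core, so neither notion depends on the exponents $k_j$.

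Let $F_j$ be the complement of $\alpha_j$ in its fiber. These surfaces are incompressible and cut $X$ into products $\Sigma\times I$, which we call \emph{slabs}.

\begin{lem}\label{hyperbolic}
If $L$ contains a shield and has no parallel components, then $X$ is hyperbolic. Moreover, two non-peripheral essential loops in one slab that are freely homotopic in $X$ are freely homotopic in the slab.
\end{lem}

\begin{proof}
The slabs are irreducible, hence so is $X$. Put an incompressible torus in minimal position with respect to $\bigcup F_j$. It is cut into annuli. Each of them either is vertical, or has both ends on the same side of some $F_j$ and \emph{turns} around $\alpha_j$. A sequence of vertical annuli cannot pass through the shield, so turns occur. A nonempty sequence of vertical annuli between two turns would join parallel components. So all annuli turn around the same $\alpha_j$, and the torus is peripheral. As $X$ has a cusp and contains a closed incompressible surface of genus $g$, it is not Seifert fibered. Thurston's hyperbolization theorem applies.

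Put a homotopy between the two loops in minimal position as well. A piece that turns has peripheral core. So, if the homotopy leaves the slab, it must continue vertically, and it cannot come back without passing through the shield.
\end{proof}

\begin{lem}\label{discard}
Suppose that $L$ consists of eight consecutive shields. There is a sublink, chosen independently of the exponents, which has no parallel components and in which the four odd-numbered families are still shields.
\end{lem}

\begin{proof}
Consider the equivalence relation generated by parallelism. A class is joined by a vertical annulus, which cannot pass through a whole shield. So it meets at most one odd shield. Keep one member of each class, in that shield if there is one. The odd shields keep all of their curves.

Suppose that two kept components $\gamma,\gamma'$ become parallel. Their annulus crosses a discarded component $\alpha$, but not the kept member $\alpha'$ of its class. Then $\gamma$ or $\gamma'$ lies between $\alpha$ and $\alpha'$ and crosses their annulus, which is absurd.
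\end{proof}

\subsection{A gluing inequality}
A \emph{block} is the complement in $\Sigma\times[0,1]$ of a tubular neighbourhood of a curve in $\Sigma\times\{1/2\}$. The point of a shield is that it makes cocycles trivial on the boundary, without increasing their norm.

\begin{lem}\label{kill}
Let $W$ be obtained from $\Sigma\times I$ by attaching to each side a sequence of blocks whose curves fill $\Sigma$. Every unit cocycle on $\Sigma\times I$ extends to a unit cocycle on $W$ which is $\pi_1(Q)$-exact for each component $Q$ of $\partial W$.
\end{lem}

\begin{proof}
Let $W_j$ be the result of attaching the first $j$ blocks on top, with curves $\alpha_1,\dots,\alpha_j$, and let $\Sigma_j$ be its top boundary. Up to homotopy, $W_j$ is $W_{j-1}$ together with an annulus whose two ends are glued to $\alpha_j\subset\Sigma_{j-1}$. So Lemma \ref{extension} gives unit cocycles $b_j=Eb_{j-1}$.

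We claim that $b_j$ is $H$-exact whenever $H<\pi_1(\Sigma_j)$ and every nontrivial element of $H$ crosses one of $\alpha_1,\dots,\alpha_j$. For $j=0$ the group $H$ is trivial. For $j>0$, the group $\pi_1(\Sigma_j)$ preserves a subtree of the Bass--Serre tree, namely the tree dual to $\alpha_j\subset\Sigma_j$. The stabilizer in $H$ of a vertex outside this subtree fixes an edge, so it is cyclic. The stabilizer of a vertex in the subtree is conjugate into $\pi_1(\Sigma_j-\alpha_j)<\pi_1(\Sigma_{j-1})$. Its nontrivial elements must cross one of $\alpha_1,\dots,\alpha_{j-1}$. The claim follows from Lemma \ref{extension} by induction.

Since the curves fill, the claim applies to the whole group of the last top boundary. Now treat the bottom in the same way. At each step the top group lies in one vertex group and meets the others in cyclic groups, so exactness on top persists. The remaining boundary components are tori, which have amenable groups.
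\end{proof}

The block of $a_x$ carries a chain of norm at most $Cg$ whose boundary is $z\times\{1\}-z\times\{0\}$ plus a cycle on the torus. These chains, together with fillings of the cycles $u_jz-z$, form a relative fundamental cycle of $X$. Evaluating the volume cocycle on it shows that, if $X$ is hyperbolic,
\begin{equation}\label{upper}
\vol(X)\le\vt\Big(\sum_j\|u_j\|+Cqg\Big).
\end{equation}
In the same way $\vol(T_w)\le\vt(\|w\|+Cg)$ if $T_w$ is hyperbolic. Shields give a converse.

\begin{pro}\label{gluing}
Suppose that $L$ has no parallel components. Suppose also that two fibers cut $T_w$ into two parts, that the first contains $u_i$ with a shield on each side, and that the second contains $u_j$ with a shield on each side. Then
\[
\vol(X)\ge\vt\Big(\|u_i\|+\|u_j\|-\sum_{l\ne i,j}\|u_l\|-Cqg\Big).
\]
\end{pro}

\begin{proof}
By Lemma \ref{hyperbolic}, $X$ is hyperbolic. The two fibers are homotopic to straight triangulated surfaces of area at most $Cg$. Truncate the cusps beyond these surfaces, along tori of total area at most $1$, and enlarge the metric near the tori to make the boundary convex.

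By Freedman--Hass--Scott \cite[Sections 5--7]{FHS}, the least area surfaces homotopic to the two fibers are embedded and disjoint. Here we use that the fibers are homologically nontrivial, so neither covers a one-sided surface, and that they are not isotopic in $X$. The pair of least area surfaces is isotopic to the pair of fibers. It cuts the truncated manifold into parts $\Omega,\Omega'$ whose boundaries have hyperbolic area at most $Cg$.

Let $\beta$ calibrate $u_i$, and extend it to a unit cocycle $b$ on $\Omega$ by Lemma \ref{kill}. Let $\eta_Q$ be the primitives at the boundary components. Regard all of these as functions on $\mb H^3$, by means of an equivariant retraction onto $\tilde\Omega$. Let $c_0$ be the part in $\Omega$ of the fundamental cycle described above, with $\partial c_0=\sum z_Q$. Choosing the sign of $\beta$ suitably and the fillings almost optimal, we get
\[
b(c_0)\ge\|u_i\|-\sum_{l\neq i,\ u_l\text{ in }\Omega}\|u_l\|-Cqg,\qquad \sum|z_Q|\le Cqg .
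\]
Take $c$ and $Z_Q$ from Lemma \ref{smear}, and choose $e_Q\in C_3(\mb H^3/\pi_1(Q))$ with $\partial e_Q=z_Q-Z_Q$. The cycle $c_0-c-\sum e_Q$ is a boundary, because $H_3(\Omega)=0$. Therefore
\[
b(c_0)=b(c)+\sum_Q\eta_Q(z_Q-Z_Q)\le\frac{\vol(\Omega)+Cg}{\vt_R}+Cqg .
\]
Let $R\to\infty$, and add the corresponding inequality for $\Omega'$.
\end{proof}

\subsection{Comparing the volume}
The \emph{normalized length} of a slope is its length on the cusp torus rescaled to area $1$. For a cusp that is left unfilled we declare it to be infinite.

\begin{thm}[Hodgson--Kerckhoff \cite{HK}]\label{hk}
For every $\ell_0>0$ there exists $A>0$ with the following property. Fill a finite volume hyperbolic 3-manifold along slopes whose normalized lengths satisfy $\sum L_j^{-2}\le1/A$. Then the result is hyperbolic, the volume decreases by at most $1$, and the cores are geodesics of length at most $\ell_0$.
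\end{thm}

Fix $\ell_0$ so small that distinct primitive closed geodesics of length at most $\ell_0$ have disjoint tubes of volume at least $c$ \cite{Me}.

\begin{lem}\label{randomfill}
Let $X$ be hyperbolic. Fill $q$ of its cusps along $\mathfrak m_j+k_j\mathfrak l_j$, where each $k_j$ is a sum of $K$ independent uniform signs. Then the conclusion of Theorem \ref{hk} holds with probability at least $1-Cq^2/\sqrt K$.
\end{lem}

\begin{proof}
Scale the cusp torus so that $\mathfrak l_j=1$ and $\mathfrak m_j=-s+iy$ with $y>0$. Then $L_j^2=((k_j-s)^2+y^2)/y\ge2|k_j-s|$. The atoms of $k_j$ have mass at most $C/\sqrt K$, so $L_j^2<qA$ with probability at most $Cq/\sqrt K$.
\end{proof}

\section{Random Walks}\label{walks}

\subsection{Continuous time}
Let each site produce letters at the times of a Poisson process of rate $1$, with independent uniform signs. The word produced up to time $t$ is $w[t]$. Its first $m$ letters have the law of $\omega_m$, and the process is symmetric under time reversal.

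A curve $\gamma$ is transported by the letters, giving curves $\gamma_s$. A site $y$ is \emph{active} at time $s$ if $\gamma_s$ crosses $a_y$. Some site of the chain is always active. We have the following rules.
\begin{enumerate}
\item[(A1)] A letter at $y$ has no effect unless $y$ is active, and it can only change the status of the neighbours of $y$.
\item[(A2)] If $y$ is active and its neighbour $x$ is not, then a letter at $y$ activates $x$.
\item[(A3)] If $x$ is active, then at most one of the two letters at a neighbour $y$ deactivates $x$.
\end{enumerate}
The last two hold because any two of the curves $a_x,\sigma_ya_x,\sigma_y^{-1}a_x$ fill the one-holed torus that contains $a_x$ and $a_y$.

\subsection{Spreading of one curve}
Give length $1$ to the edges between the sites $4,\dots,2g$, and length $1/2$ to the other four edges of the tree. Fix a target site $x\ge4$. A site $y\ne x$ has one \emph{inner} neighbour, towards $x$, at distance $l_{\rm in}$. Its other neighbours are \emph{outer}. One checks that $l_{\rm in}-\frac12\sum l_{\rm out}\ge\frac14$ for every $y\neq x$. So there is a universal $\theta>0$ such that
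\begin{equation}\label{drift}
(e^{-\theta l_{\rm in}}-1)+\tfrac12\sum(e^{\theta l_{\rm out}}-1)\le-\theta/8 .
\end{equation}
The following argument is familiar from kinetically constrained models \cite{BCMRT}.

\begin{lem}\label{one}
Let $d_s$ be the distance from $x$ to the set of active sites of $\gamma_s$. Then
\[
\E e^{\theta d_s}\le e^{\theta d_0-\theta s/8}+C .
\]
Moreover, $\gamma_s$ is one of the curves $a_y$ with probability at most $Ce^{-c\min(s,g)}$.
\end{lem}

\begin{proof}
Suppose that a nearest active site $y$ differs from $x$. By (A2), a letter at $y$ decreases $d_s$ by at least $l_{\rm in}$. By (A1) and (A3), $d_s$ can only increase through a letter at an outer neighbour, by at most $l_{\rm out}$ and at rate at most $1/2$ for each of them. By \eqref{drift}, the drift of $e^{\theta d_s}$ is at most $-\frac\theta8e^{\theta d_s}+C$. This gives the first claim.

For the second we may assume that $\min(s,g)$ is large. Choose two targets with $d_0\le s/8$ that are at least $\min(s,g)/10$ apart. The active sites of $a_y$ form a set of diameter at most $2$, so they are far from one of the targets. Apply Markov's inequality.
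\end{proof}

\subsection{Spreading of all curves}
Fix $\eta>0$ and an even number $D\geq6$, and put $h=\lfloor\eta g\rfloor$. Divide the sites $6,\dots,2g$ into \emph{columns} of $D$ consecutive sites, discarding a remainder. The two extreme sites of a column are its \emph{guards}, and the others are \emph{interior}. A \emph{cell} is the product of a column and an interval $[j,j+1]$, where $0\le j<h$. Let $N$ be the number of cells. We say that $\gamma$ \emph{crosses} the cell if an interior site is active at time $j$.

\begin{lem}\label{all}
There exists $\kappa=\kappa(\eta)>0$ such that, for every sufficiently large $D$, the following holds with probability tending to $1$ as $g\to\infty$: every curve crosses at least $\kappa N$ cells.
\end{lem}

There are infinitely many curves, so we need a substitute for a union bound. For a finite set $\mc A$ of curves, let $\mc A^\perp$ be the set of curves disjoint from all of them. Whenever adding a curve makes $\mc A^\perp$ smaller, the space of measured laminations disjoint from $\mc A$ loses dimension. So this can happen at most $6g$ times. It can happen at most $Cr$ times if $\mc A$ contains all but $r\ge1$ curves of the chain, because the complement of those curves has Euler characteristic at least $-2r$ and at most $2(r+1)$ boundary circles. We use this fact in the way mistake bounds are used in learning theory \cite{Li}.

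\begin{proof}[Proof of Lemma \ref{all}]
Let $\zeta>0$ be small in terms of $\eta$, and let $D\ge16/\zeta$. A curve that has at least $\zeta g$ active sites in the chain at every integer time $j\le h/2$ crosses at least $c\zeta N$ cells. So it remains to consider curves with fewer active sites at some integer time $s_0\le h/2$. Put $h'=\lfloor h/2\rfloor$.

\textbf{Scenarios.} Fix the time $s_0$, the set $I$ of active sites of the chain at that time, a site $y_0\in I$, and a target $x$ within distance $h'/64$ of $y_0$. We define a branching process that does not refer to any particular curve. A \emph{scenario} consists of a set $\mc A$ of curves, transported by the letters, and a \emph{tagged} site $y$. We start from $\mc A=\{a_i:1\le i\le 2g,\ i\notin I\}$ and $y=y_0$.

A site is \emph{open} if it is active for some curve in $\mc A^\perp$. We discard a scenario as soon as its tag is not open. To \emph{query} a site means the following. If the site is not open, the answer is no. If it is open, the scenario splits in two. In one branch the answer is yes. In the other the answer is no, the curve of the site is added to $\mc A$, and we record a \emph{mistake}. To \emph{search} means to query the inner neighbour of the tag and to move the tag there if the answer is yes, repeating until the answer is no or the tag reaches $x$.

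We search at time $s_0$, and then follow three rules.
\begin{itemize}
\item After a letter at $y\ne x$, move the tag to its inner neighbour and search.
\item After a letter at an outer neighbour of $y$, or at any neighbour if $y=x$, query $y$. If the answer is no, move the tag to that neighbour.
\item After a letter at another neighbour of the inner neighbour of $y$, search.
\end{itemize}
Between letters, either $y=x$ or the inner neighbour of $y$ is not open. Let $\gamma$ be a curve whose active set at time $s_0$ is $I$, and answer all queries truthfully for $\gamma$. By (A1) and (A2), in this scenario the tag is always active for $\gamma$ and $\gamma\in\mc A^\perp$. There are at most $C\zeta g$ mistakes.

\textbf{A supermartingale.} Give a scenario the weight $\rho^Ue^{\theta d}$, where $U$ counts its mistakes, $d$ is the distance from the tag to $x$, and $\rho>0$ is a small universal constant. A search multiplies the total weight by at most $1+C\rho$, since the branches with a mistake form a geometric series. In the second rule, (A3) shows that $y$ stops being open for at most one of the two signs. For the other signs the query multiplies the total weight by at most $1+C\rho$.

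By \eqref{drift}, the weight therefore has relative drift at most $-\theta/8+C\rho\le-\theta/16$ while $y\ne x$. While $y=x$ the relative drift is bounded. Let $\vartheta$ be the time that the tag has spent at $x$. For a universal $C_1$, the sum over all scenarios
\[
Z_s=\sum\rho^U\exp\big(\theta d+\theta(s-s_0)/16-C_1\vartheta\big)
\]
is a supermartingale, and $Z_{s_0}\le Ce^{\theta h'/64}$. So $Z_{s_0+h'}\le e^{\theta h'/32}$, except with probability $Ce^{-\theta h'/64}$. If $\zeta$ is small, this survives a union bound over all $s_0,I,y_0,x$ with $|I|\le\zeta g$. The truthful scenario of $\gamma$ then satisfies
\[
C_1\vartheta\ge\theta h'/32-C\zeta g\log(1/\rho)\ge\theta h'/64 .
\]

\textbf{Conclusion.} Let $x$ range over the central sites of the columns near $y_0$. We obtain at least $ch^2/D\ge c\eta N$ cells whose central site is active for $\gamma$ at some moment. If $\gamma$ does not cross such a cell, then by (A1) the cell contains letters at successive sites, in increasing order of time, leading from a guard to the centre. These events are independent for different cells, and their probability tends to $0$ as $D\to\infty$. So, for $D$ large, they account for at most half of our cells.
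\end{proof}

\subsection{Random words contain shields}

\begin{dfn}[Run]
A \emph{$K$-run} at $x$ is a unit time interval with exactly $K$ letters at $x$ and none at its neighbours.
\end{dfn}

After commuting letters, a $K$-run becomes a factor $\sigma_x^k$, where $k$ is a sum of $K$ signs. So runs define level links.

\begin{pro}\label{shields}
For every $\eta>0$ there exists $q$ such that the following holds for every $K$. With probability tending to $1$ as $g\to\infty$, the word $w[3h+2]$ contains at most $q$ $K$-runs that form a shield. Conditionally on this event, on the positions of the runs and on the rest of the process, the signs in these runs are independent and uniform.
\end{pro}

\begin{proof}
Divide the chain into at most $C/\eta+1$ intervals of between $h/20$ and $h/8$ sites. In each of them select the first site that has a $K$-run during the first unit of time, and the first one that has a $K$-run during the last unit. With probability tending to $1$ they all exist. The selection ignores signs, and being a shield does not depend on the exponents. This proves the last assertion.

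Condition on the first and the last unit of time. Place the cells of Lemma \ref{all} in the time interval $[h+1,2h+1]$, with $D$ large.

\textbf{Patterns and pivots.} The interior curves of a column fill a subsurface $Y$. Let $\phi$ be the word that applies the positive twists at its odd interior sites and then the negative twists at the even ones. It is pseudo-Anosov on $Y$ \cite{Pe}. Fix a large $J$. A cell is a \emph{pattern} if its letters spell $\phi^k\phi^{-(J-k)}$ for some $0\le k\le J$. Cells are patterns independently, with a probability $p=p(D,J)>0$. Given that a cell is a pattern, $k$ is uniform.

For each column choose curves $\beta,\beta'$ of an initial and of a final selected run, within $h/8$ sites of its centre. Call a pattern a \emph{pivot} if $\beta$ and $\beta'$ both cross it, and their projections to the arc and curve graph of $Y$ are at distance at least $10$. A curve that crosses a pivot must cross $\beta$ or $\beta'$.

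By Lemma \ref{one}, applied forwards to $\beta$ and backwards to $\beta'$, one of them misses a given pattern with probability at most $Ce^{-cD}$. Letters outside the cell that occur during its time interval are supported away from $Y$. So the distance between the projections is $d_Y(B,\phi^{2k-J}B')$, where $B,B'$ have bounded diameter and do not depend on $k$. By Masur--Minsky \cite{MM}, $\phi$ has positive translation length, so this distance is less than $10$ for at most $C_D$ values of $k$. Given $\ep>0$, choose $D$ and then $J$ large. By Markov's inequality, with probability at least $1-\ep$, at most $p\kappa N/4$ patterns fail to be pivots.

\textbf{Every curve crosses a pivot.} Order the cells by time, and then by position. Let $\mc L$ be a list of at most $6g$ cells. Say that a cell is \emph{exposed} by $\mc L$ if it is crossed by some curve that crosses no earlier cell of $\mc L$. This is determined at the initial time of the cell. Therefore, with probability at least $1-e^{-p\kappa N/8}$, either fewer than $\kappa N$ cells are exposed, or at least $p\kappa N/2$ exposed cells are patterns. There are $e^{O(g\log g)}$ lists, while $N$ has order $g^2$. So, with probability tending to $1$, the alternative holds for all lists.

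Suppose that some curve $\gamma$ crosses no pivot. Go through the pivots in order, and add a pivot to $\mc L$ if it is exposed by the current list. Each addition shrinks the set of curves that cross no listed cell, so $|\mc L|\le6g$. Every cell crossed by $\gamma$ is exposed, and there are at least $\kappa N$ of them by Lemma \ref{all}. Every exposed pivot is in $\mc L$. Hence $p\kappa N/2\le6g+p\kappa N/4$, which is false for large $g$.

So every curve crosses the curve of a selected run. As $\ep$ was arbitrary, the proposition follows.
\end{proof}

The word $w[3h+2]$ typically has fewer than $7\eta g^2$ letters. After attaching auxiliary Poisson times to the letters, the proposition therefore applies to a uniformly random word of length $7\eta g^2$.

\section{A Law of Large Numbers in Large Genus}\label{lln}

\subsection{Subadditivity in two directions}
We first identify the limit. The next lemma only uses that $\|\cdot\|$ is a symmetric and subadditive function of the diffeomorphism, that it is bounded on letters, and that on the sites $6,\dots,2g-2$ it is independent of $g$ and invariant under even shifts.

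\begin{lem}\label{subadd}
There exists $\lambda\in[0,\infty)$ such that:
\begin{enumerate}
\item[(a)] For every $\ep>0$ there is $s\geq1$ with $\E\|w[s]\|\le(\lambda+\ep)ns$ for all large $g$.
\item[(b)] $\E\|w[t]\|\ge\lambda nt-Ct^2$ for all $t\ge1$ and all $g\geq4$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a site $x$. Call a letter of $w[t]$ \emph{dependent} if it can be reached from a letter at $x$ by a sequence of letters, increasing in time, at equal or neighbouring sites. A letter $r$ edges away from $x$ is dependent with probability at most $\mb P[{\rm Poisson}(t)\ge r]$. So the expected number of dependent letters is at most $Ct^2$. They can be commuted to the end of the word. Consequently, deleting all letters at $x$ changes the norm by at most $C_0t^2$ in expectation.

For even $k$, let $F(k,t)$ be the expected norm of the word produced up to time $t$ by the $k-1$ sites $6,\dots,k+4$. Define
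\[
\lambda=\inf_{k\ge 2,\ t\ge1}\frac{F(k,t)+C_0t^2}{kt}.
\]
For (a), take an almost optimal pair $(k,s)$ and delete the sites $5,5+k,5+2k,\dots$. The word splits into at most $n/k$ commuting words of expected norm $F(k,s)$, and the letters of $O(k)$ further sites. For (b), delete the eight sites outside $6,\dots,2g-2$ and use the definition of $\lambda$.
\end{proof}

We set $v=\vt\lambda$. Part (b) is only useful for $t$ much smaller than $g$. To reach longer words we have to exclude cancellation.

\subsection{No cancellation}
This is the central estimate.

\begin{pro}\label{step}
For all $\eta,\ep>0$ there exists $g_0$ such that the following holds for $g\ge g_0$. Let $P$ be any word, and let $w$ be a uniformly random word of length at least $60\eta g^2$. With probability at least $1-\ep$, the manifold $T_{Pw}$ is hyperbolic and
\[
\vol(T_{Pw})\ge\vt\big(\|P\|+\|w\|-C\eta g^2\big).
\]
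\end{pro}

\begin{proof}
Write $w=B_1B_2B_3B_4\,w'B_5B_6B_7B_8$, where each $B_i$ has $\lceil7\eta g^2\rceil$ letters. Let $q$ be as in Proposition \ref{shields}, and choose $K$ with $Cq^2/\sqrt K<\ep/2$. For large $g$, with probability at least $1-\ep/2$, each $B_i$ contains a shield of at most $q$ $K$-runs.

Pass to the sublink $L$ given by Lemma \ref{discard}. Condition on everything except the signs in the runs of $L$. This determines $X=T_{Pw}-L$, and the remaining signs are independent and uniform.

Cut just after the shields of $B_1$ and $B_5$. One part contains $w'$ between the shields of $B_3$ and $B_5$. The other contains $P$ between those of $B_7$ and $B_1$. There are at most $C\eta g^2$ letters outside $P$ and $w'$, and $qg\le\eta g^2$ for large $g$. So Proposition \ref{gluing} gives
\[
\vol(X)\ge\vt\big(\|P\|+\|w\|-C\eta g^2\big).
\]
By Lemma \ref{randomfill}, with conditional probability at least $1-\ep/2$, the filling $T_{Pw}$ is hyperbolic and has volume at least $\vol(X)-1$.
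\end{proof}

\begin{pro}\label{normlln}
If $g\to\infty$ and $m/g\to\infty$, then $\E\big|\,\|\omega_m\|/m-\lambda\big|\to0$.
\end{pro}

\begin{proof}
We may exchange $\omega_m$ and $w[m/n]$ at an expected cost $C\sqrt m$. Cut time into intervals of the length $s$ given by Lemma \ref{subadd}(a). The norms of the corresponding subwords are independent, with mean at most $(\lambda+\ep)ns$ and second moment at most $C(ns)^2$. Their number tends to infinity. By subadditivity and Chebyshev's inequality, $\E(\|\omega_m\|/m-\lambda)^+\to0$.

It remains to show that $\liminf\E\|\omega_m\|/m\ge\lambda$. Fix a small $\zeta>0$. If $m\le\sqrt\zeta g^2$, Lemma \ref{subadd}(b) gives
\begin{equation}\label{short}
\E\|\omega_m\|/m\ge\lambda-C\sqrt\zeta-o(1).
\end{equation}
Otherwise let $w$ be a random word of length $\ell=\lfloor\zeta g^2\rfloor$, and let $P$ be any word. Proposition \ref{step} and the bound $\vol(T_{Pw})\le\vt(\|Pw\|+Cg)$ show that
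\[
\|Pw\|\ge\|P\|+\|w\|-C\eta g^2
\]
with probability at least $1-\ep$. In all cases $\|Pw\|\ge\|P\|+\|w\|-C\ell$. Taking $\eta$ and $\ep$ small, we get
\[
\E\|Pw\|\ge\|P\|+\E\|w\|-\zeta\ell
\]
for all large $g$, uniformly in $P$. Apply this $\lfloor m/\ell\rfloor$ times, and use \eqref{short} for $w$. The remaining letters number at most $\sqrt\zeta m$. We obtain \eqref{short} for $m$ as well.
\end{proof}

\subsection{Mapping tori and quasi-fuchsian manifolds}

\begin{proof}[Proof of Theorem \ref{qf}]
Combine Propositions \ref{core} and \ref{normlln}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
Take $\eta$ much smaller than $c$ and $c\ep$, and apply Proposition \ref{step} with $P$ empty and $w=\omega_m$. With high probability $T_{\omega_m}$ is hyperbolic and
\[
\vt(\|\omega_m\|-C\eta g^2)\le\vol(T_{\omega_m})\le\vt(\|\omega_m\|+Cg).
\]
Conclude by Proposition \ref{normlln}.
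\end{proof}

For fixed $g$, the ratio $\vol(\mc{CC}(o_g,\omega_mo_g))/m$ converges almost surely to $v(g)$ by \cite[Theorem 2]{Vi}. Choosing $m=m(g)$ large enough in Theorem \ref{qf}, we deduce that $v(g)\to v$.

\subsection{Positivity}
To complete the volume part of Theorem \ref{main}, we count short geodesics.

\begin{lem}
We have $v>0$.
\end{lem}

\begin{proof}
Fix a large integer $s_0$, and let $t=s_0g^2$ and $w=w[t]$. Let $V\subset T_w$ be the level link formed by $a_1,\dots,a_{2g}$, with exponents $0$, placed at time $0$. It is a shield. Fix $K$ so that the probability in Lemma \ref{randomfill} is at least $1/2$ for one cusp.

Consider a site $x$ and a multiple $j$ of $s_0$ with $0<j<t$. Call $(x,j)$ \emph{good} if the following hold:
\begin{itemize}
\item The interval $[j,j+1]$ is a $K$-run at $x$. Let $\alpha$ be its curve.
\item At no other multiple of $s_0$ in $[0,t]$ is $\alpha$ one of the curves $a_y$.
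\item The link $V\cup\alpha$ has no parallel components.
\end{itemize}
The first condition has probability at least $p=p(K)>0$. Given the first, the second has probability at least $3/4$ by Lemma \ref{one}, if $s_0$ and $g$ are large. Given both, the third can only fail if $w$ maps some $a_y$ to some $a_{y'}$, and this event has probability at most $Cge^{-cg}$. So $(x,j)$ is good with probability at least $p/2$.

Being good does not depend on the signs of the run. By Lemmas \ref{hyperbolic} and \ref{randomfill}, with conditional probability at least $1/2$ the manifold $T_w-V$ is hyperbolic and $\alpha$ is a geodesic of length at most $\ell_0$ in it. Distinct good pairs give distinct curves of the slab. By Lemma \ref{hyperbolic} they give distinct geodesics. Adding the volumes of their tubes and using \eqref{upper}, we find
\[
cpng^2\le\vt\big(\E\|w[t]\|+Cg^2\big).
\]
Divide by $nt$, let $g\to\infty$, and apply Proposition \ref{normlln}.
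\end{proof}

\section{Torsion}\label{torsion}

We now prove the second half of Theorem \ref{main}. The scheme is the same, but linear algebra replaces the shields.

\subsection{The homological norm}
Let $\langle\cdot,\cdot\rangle$ be the intersection form on $H=H_1(\Sigma;\mb R)$. Choose an integral symplectic basis $e_j,f_j$ in which, up to signs, $a_{2j}=f_j$, $a_{2j+1}=e_j-e_{j+1}$, $a_1=e_1$ and $a_0=e_2$. Declare it to be orthonormal. The letters act by $I\pm\nu_x$, where $\nu_xu=\langle a_x,u\rangle a_x$. For a symplectic matrix $A$ put
\[
\|A\|_H=\log\|\Lambda^gA\|.
\]
This is the sum of the logarithms of the singular values of $A$ that exceed $1$.

The group ${\rm Sp}(2g,\mb Z)$ is Zariski dense. So no Lyapunov exponent of the walk vanishes, and the moduli of the eigenvalues grow at the same rates as the singular values \cite{BQ}. The torsion of the mapping torus has order $|\det(A-I)|$ when this number is nonzero. As in \cite[Section 4]{Riv}, it follows that
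\[
\tau(g)=\lim_{t\to\infty}\frac{\E\|w[t]\|_H}{nt}.
\]
Lemma \ref{subadd} applies to $\|\cdot\|_H$. Let $\tau$ be the resulting constant. Part (a) gives $\limsup\tau(g)\le\tau$.

\subsection{No cancellation in homology}
We identify a Lagrangian subspace $\xi$ with a unit vector of $\Lambda^gH$, and we let letters act in the order of their times.

\begin{pro}\label{homstep}
Let $A$ and $B$ be the matrices of independent words of durations $t=\sqrt g$ and $\lceil\log^2g\rceil$. Then, uniformly over Lagrangians $\xi$,
\[
\E\log\|\Lambda^g(AB)\xi\|\ge\E\|A\|_H-o(gt).
\]
\end{pro}

Iterating this inequality and using Lemma \ref{subadd}(b), we get $\liminf\tau(g)\ge\tau$. So the proposition completes the proof of Theorem \ref{main}.

\begin{proof}
Fix a large $K$, and put $\Theta=\exp(\log^3g)$.

\textbf{Norms.} Replace each letter at $x$ by $I+2|\nu_x|$, with absolute values taken entrywise. For a word of duration $s$, the expected product is $\exp(2s\sum_x|\nu_x|)$, whose row sums are at most $e^{Cs}$. So, for $s\ge\log^2g$, the product has norm at most $e^{Cs}$ with probability tending to $1$. This event does not depend on the signs. The bound passes to all partial products of the original word, even if some $K$-runs are replaced by $I+k\nu_x$ with complex $|k|\le2K$.

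\textbf{A basis of runs.} Go through the $K$-runs of $B$ in the intervals $[j,j+1]$. Select a run if its class, transported to time $0$, is not in the span of those already selected. If this span has codimension $r$, then at least $r$ curves of the chain are independent modulo it at the current time. Each of them has a run in the next interval with probability at least $p(K)>0$. So the expected codimension decays exponentially, and with probability tending to $1$ we select $2g$ runs.

Changing the exponent of a selected run changes later classes only by elements of the span. Hence the selection does not depend on these exponents. Assume that the selection succeeds and that the norm bounds hold. Condition on everything except the exponents $k=(k_1,\dots,k_{2g})$ of the selected runs. Then
\[
B=B(k)=U(I+k_{2g}N_{2g})\cdots(I+k_1N_1),\qquad N_ju=\langle b_j,u\rangle b_j ,
\]
where $U$ is real symplectic and the $b_j$ are linearly independent integral classes.

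Let $\pi$ be the orthogonal projection onto a Lagrangian spanned by $g$ top right singular vectors of $A$. Let $P(k)$ be the determinant of $\pi B(k)|_\xi$ in orthonormal bases. This polynomial is affine in each variable, and
\begin{equation}\label{pair}
\log\|\Lambda^g(AB(k))\xi\|\ge\|A\|_H+\log|P(k)| .
\end{equation}

\textbf{Imaginary twisting.} Set all $k_j=i$. For $u\in H\otimes\mb C$, let $u_0=u$ and $u_j=u_{j-1}+iy_jb_j$, where $y_j=\langle b_j,u_{j-1}\rangle$. The linear map $Y:u\mapsto(y_j)$ is the composition of a nonsingular integral matrix and a unitriangular one. So $|\det Y|\ge1$. Also $\|Y\|\le\Theta$ for large $g$. Therefore the product of the $g$ singular values of $Y$ on $\xi\otimes\mb C$ is at least $\Theta^{-g}$.

The Hermitian form $\mc H(u)=\langle u,\bar u\rangle/2i$ vanishes on $\xi\otimes\mb C$, is preserved by $U$, and satisfies $\mc H(u_j)=\mc H(u_{j-1})+|y_j|^2$. Moreover $\mc H(u)\le|u||\pi u|$, since the kernel and the image of $\pi$ are Lagrangian. So, for $u\in\xi\otimes\mb C$,
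\[
|Yu|^2=\mc H(B(i,\dots,i)u)\le\Theta\,|u|\,|\pi B(i,\dots,i)u| .
\]
By the min-max principle, $|P(i,\dots,i)|\ge\Theta^{-3g}$. Hence some coefficient of $P$ has modulus at least $4^{-g}\Theta^{-3g}$.

\textbf{Random twisting.} Substitute the variables one at a time, as in the Schwartz--Zippel lemma. Measure polynomials by their largest coefficient, and write the current one as $P_0+k_jP_1$. At most one integer $k_j$ satisfies $\|P_0+k_jP_1\|<\|P_1\|/2$. If the random exponent takes that value, which has conditional probability at most $C/\sqrt K$, substitute $k_j'=k_j+1$. Otherwise substitute $k_j'=k_j$. Each step divides the largest coefficient by at most $2K+3$. We obtain $k'$ with
\[
\log|P(k')|\ge-Cg\log^3g ,
\]
which differs from $k$ in $r$ coordinates, where $\E r\le Cg/\sqrt K$.

The symplectic matrix $AB(k')(AB(k))^{-1}$ has norm at most $e^{Ct}$, and it is the identity on a subspace of codimension at most $r$. So its $\|\cdot\|_H$-norm is at most $Ctr$. By \eqref{pair} applied to $k'$,
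\[
\log\|\Lambda^g(AB(k))\xi\|\ge\|A\|_H-Cg\log^3g-Ctr .
\]
We excluded an event of probability $o(1)$. It contributes $o(gt)$ to the expectations, because $\|A\|_H+\|B\|_H$ bounds all the terms and has second moment $O(g^2t^2)$. The total error is thus $Cgt/\sqrt K+o(gt)$, and $K$ is arbitrary.
\end{proof}

\section{Some questions}\label{questions}

We end with three problems left open by our method.

\begin{qn}
Does Theorem \ref{tori} hold for Heegaard splittings?
\end{qn}

Proposition \ref{gluing} needs incompressible level surfaces. So one would like to find a bounded number of runs whose curves block all the disks of a handlebody.

\begin{qn}
Does the volume estimate of Theorem \ref{tori} hold whenever $m/g\to\infty$?
\end{qn}

Theorem \ref{qf} suggests that it does. For words much shorter than $g^2$ a shield needs many curves, and Lemma \ref{randomfill} no longer controls all of the fillings.

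\begin{qn}
What are the values of $v$ and $\tau$, and how fast is the convergence in Theorem \ref{main}?
\end{qn}

The formula in Lemma \ref{subadd} gives upper bounds for both constants from words of bounded width and duration.

\end{document}
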